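# A short proof of generic regularity for the Alt–Caffarelli and Alt–Phillips problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Real and Yu proved that, along a monotone family of boundary data, minimizers of the Alt–Caffarelli and Alt–Phillips energies are generically unique, and that in the one-phase case the bound on the dimension of their singular sets generically drops by one. We give a short proof that treats both energies at once and uses no regularity theorem for the free boundary. The main step is to show, with one energy comparison and two integrations by parts, that a minimizing cone monotone in one direction is either flat or invariant in that direction.

## 1. Introduction

### The theorems

Let $d\ge2$ and
$$E(u)=\int |\nabla u|^2+F(u).$$
Here $F\ge0$, $F(0)=0$, and both $F(s)$ and $F(-s)$ are $C^1$, nondecreasing and concave for $s>0$. The function $F$ may jump at $0$. A minimizer in a ball minimizes $E$ among functions with the same trace. A minimizer in $\mathbb R^d$ is a minimizer in every ball.

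Let $\varphi_t\in H^1(B_1)\cap C(\overline B_1)$, $t\in(-1,1)$, be boundary data. Minimizers with these data exist by the direct method.

**Theorem A (generic uniqueness).** *Suppose that, whenever $s<t$, we have $\varphi_s\le\varphi_t$ on $\partial B_1$, with strict inequality at some point of each connected component of $\{\varphi_s>0\}\cap\partial B_1$ and of $\{\varphi_t<0\}\cap\partial B_1$. Then the minimizer with datum $\varphi_t$ is unique for all but countably many $t$.*

The *one-phase problem* is the case
$$F(s)=s^\gamma\chi_{\{s>0\}},\qquad 0\le\gamma<1,\qquad u\ge0.$$
It is the Alt–Caffarelli problem for $\gamma=0$ and the Alt–Phillips problem for $\gamma>0$. Put
$$\beta=\frac2{2-\gamma},\qquad u_{x,r}(z)=r^{-\beta}u(x+rz).$$
A *cone* is a nonzero $\beta$-homogeneous minimizer in $\mathbb R^d$. It is *flat* if it equals $((x\cdot\nu)^+/\beta)^\beta$ for a unit vector $\nu$. Let $d^*=d^*(\gamma)$ be the largest dimension in which every cone is flat.

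The free boundary $\Gamma(u)$ is the boundary of $\{u>0\}$ inside the domain of $u$. The singular set $\operatorname{Sing}(u)$ consists of the points $x\in\Gamma(u)$ at which no subsequential limit of $u_{x,r}$, as $r\to0$, is flat.

**Theorem B (generic regularity).** *Suppose that on $\partial B_1$ we have $\varphi_t\ge0$ and $\varphi_t-\varphi_s\ge c_0(t-s)$ for all $s<t$, where $c_0>0$. For each $t$, let $u_t$ be a minimizer of the one-phase problem with datum $\varphi_t$.*

1. *If $d=d^*+1$, then $\operatorname{Sing}(u_t)=\emptyset$ for all but countably many $t$.*
2. *If $d\ge d^*+2$, then $\dim_{\mathcal H}\operatorname{Sing}(u_t)\le d-d^*-2$ for almost every $t$.*

### Previous work

These are the main theorems of Fernández-Real and Yu [FY, Theorems 1.2, 1.5 and 1.8]. They assume in addition that the data are Lipschitz, uniformly in $t$ for Theorem B. For the one-phase problem with $\gamma=0$, Fernández-Real and Gruen [FG] extended the same proof to continuous data.

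Also for $\gamma=0$, Fernández-Real and Yu [FY2] later improved part 2 of Theorem B. Their argument adds an analysis of Jacobi fields to the bound from [FY] on $\bigcup_t\operatorname{Sing}(u_t)$. We reprove that bound (Proposition 8), but not the later improvement.

The main difficulty in Theorem B is to exclude singular monotone cones. In [FY] this is done in two different ways.

- For $\gamma=0$, it rests on the De Silva–Jerison regularity theorem for free boundary graphs [DJ].
- For $\gamma>0$, it rests on a sharpened form of the De Silva–Savin improvement of flatness [DS], Hopf's lemma, an improvement of monotonicity, and induction on the dimension.

Edelen, Li and Zhu [ELZ] recently gave a Jacobi field argument for monotone cones when $\gamma=0$. It uses the smoothness of the regular part of the free boundary, the dimension bound for the singular part, and the connectedness of the positivity set.

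### What is new

We prove Theorem B for all $\gamma\in[0,1)$ at once, with two simplifications.

1. **Monotone cones are classified by a direct computation** (Lemmas 5 and 6), which needs none of the tools just listed. For $\gamma>0$ the result is also stronger: it applies to a single monotone direction, whereas [FY] needs $d-d^*$ independent ones.
2. **One covering argument gives the dimension bound** (Proposition 8). Unlike [FY], it needs no $\varepsilon$-regularity, no prior dimension bound for a single minimizer, no uniqueness or continuity in $t$, and none of the measure-theoretic lemmas of [FRS].

The comparison, counting and sliding arguments in Section 2 are those of [FY], and we include their proofs. For Theorem A, our only change is to replace the boundary Hölder estimate by a short truncation argument, which also allows continuous data.

### Classical facts

Besides textbook analysis, we use three facts about the one-phase problem. All three are also inputs to [FY].

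**(C1) Optimal growth and nondegeneracy** [AC, P, AP]. If $u$ is a minimizer in $B_{2r}(x)$ and $x\in\Gamma(u)$, then $u^{1/\beta}$ is $C$-Lipschitz in $B_r(x)$ and $\sup_{B_r(x)}u\ge cr^\beta$. The constants $c,C>0$ depend only on $d$ and $\gamma$.

**(C2) Compactness** ([V, Lemma 6.3] for $\gamma=0$; the interior $C^{1,\beta-1}$ estimate [P] for $\gamma>0$). A locally bounded sequence of minimizers in balls exhausting $\mathbb R^d$ has a subsequence converging locally uniformly to a minimizer in $\mathbb R^d$, with convergence of the energies on every ball.

**(C3) Weiss monotonicity** [W1, W2]. Put
$$W(u)=\int_{B_1}\big(|\nabla u|^2+F(u)\big)-\beta\int_{\partial B_1}u^2.$$
If $u$ is a minimizer and $u(x)=0$, then $r\mapsto W(u_{x,r})$ is nondecreasing. It is constant only if $u$ is $\beta$-homogeneous about $x$.

Consequently, at each $x\in\Gamma(u)$ the quantity $W(u_{x,r})$ has a finite limit as $r\to0$, and every sequence $u_{x,r_k}$ with $r_k\to0$ has a subsequence converging to a cone.

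## 2. Comparison, uniqueness and separation

The first two lemmas hold for general $F$.

**Lemma 1.** *A minimizer $u$ with datum $\varphi\in H^1(B_1)\cap C(\overline B_1)$ is continuous on $\overline B_1$.*

*Proof.* We use Stampacchia's method. Truncation gives $|u|\le\|\varphi\|_\infty$, and $F$ is bounded on this range. Fix $x_0\in\overline B_1$ and put $D=B_1\cap B_r(x_0)$. Let $h\in u+H^1_0(D)$ be harmonic, so that $|h|\le\|\varphi\|_\infty$. For $k\ge0$ put
$$z=(u-h-k)^+\in H_0^1(D),\qquad \mu(k)=|\{z>0\}|,\qquad f(k)=\int_D z.$$
Comparing $u$ with $u-z$, and using $\int\nabla h\cdot\nabla z=0$, gives $\int|\nabla z|^2\le C\mu$. By the Hölder and Sobolev inequalities,
$$f\le C\mu^{1/d}\int|\nabla z|\le C\mu^{1+1/d}.$$
Since $f'=-\mu$ a.e., we get $(f^{1/(d+1)})'\le-c$ as long as $f>0$. Also $f(0)\le Cr^{d+1}$. Hence $u-h\le Cr$, and likewise $h-u\le Cr$.

The function $h$ is continuous at $x_0$. For $x_0\in\partial B_1$, this follows from the affine barriers $\varphi(x_0)\pm(\varepsilon+C_\varepsilon(1-x\cdot x_0))$. So the essential oscillation of $u$ at $x_0$ is at most $2Cr$. Let $r\to0$. ∎

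In particular, $2\Delta u=F'(u)$ weakly in the open set $\{u\neq0\}\cap B_1$.

**Lemma 2.** *Let $u,v\in C(\overline B)$ be minimizers in a ball $B$. Suppose $u\le v$ on $\partial B$, with strict inequality at some point of each component of $\{u>0\}\cap\partial B$ and of $\{v<0\}\cap\partial B$. Then $u\le v$ in $B$.*

*Proof.* The functions $z=\max(u,v)$ and $\min(u,v)$ have the traces of $v$ and $u$ respectively, and their energies add up to $E(u)+E(v)$. So $z$ is a minimizer.

Suppose $u(x_0)>v(x_0)$. Replacing $(u,v,F(s))$ by $(-v,-u,F(-s))$ if necessary, we may assume $u(x_0)>0$. Let $G$ be the component of $\{x\in\overline B:u(x)>0\}$ containing $x_0$. Since $u$ is subharmonic where it is positive, $G$ meets $\partial B$. So $G$ contains a component of $\{u>0\}\cap\partial B$, and hence a point where $u<v$.

The set $G\cap B$ is connected, because a path in $G$ can be shrunk slightly towards the centre of $B$. In this set we have $z-u\ge0$ and, by concavity,
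$$2\Delta(z-u)=F'(z)-F'(u)\le0.$$
Since $z(x_0)=u(x_0)$, the strong maximum principle and continuity give $z=u$ on $G$. Thus $v\le u$ on $G$, a contradiction. ∎

**Proof of Theorem A.** If $\varphi_t$ has two distinct minimizers, we can label them $u,v$ and find a rational point $(x,y)\in B_1\times\mathbb R$ with $u(x)<y<v(x)$. By Lemma 2, for $s<t$ every minimizer for $\varphi_s$ lies below every minimizer for $\varphi_t$. So no rational point serves two values of $t$. ∎

From now on we consider the one-phase problem.

**Lemma 3.** *In the setting of Theorem B, $u_s\le u_t$ for $s<t$. Moreover, given a compact set $K\subset B_1$ and $[t_0,t_1]\subset(-1,1)$, there is $\kappa>0$ such that*
$$|x-y|\ge\kappa(t-s)\qquad\text{whenever }t_0\le s<t\le t_1,\quad x\in K\cap\Gamma(u_t),\quad y\in\Gamma(u_s).$$

*Proof.* The ordering follows from Lemma 2. Since $\varphi_{t_0}>0$ on $\partial B_1$, there is $R<1$ such that $K\subset B_R$ and $u_{t_0}>0$ on the annulus $Q=\{R\le|x|\le1\}$. Let $S$ be the sphere $\{|x|=(1+R)/2\}$.

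Because $u_{t_0}\le u_s\le u_{t_1}$, both $u_s$ and $\Delta u_s$ are bounded in $Q$, uniformly in $s$. Hence $|\nabla u_s|\le C$ in a fixed neighbourhood of $S$. The difference $u_t-u_s$ is nonnegative and superharmonic in $Q$, and at least $c_0(t-s)$ on $\partial B_1$. Comparison with a radial harmonic function gives $u_t-u_s\ge c(t-s)$ on $S$.

Therefore, for $\kappa$ small and $|z|<\kappa(t-s)$, we have $u_s(\cdot+z)<u_t$ on $S$. Lemma 2 gives $u_s(x+z)\le u_t(x)=0$. So $u_s$ vanishes on the open ball $B_{\kappa(t-s)}(x)$, which therefore does not contain $y$. ∎

## 3. Rigidity of cones

Let $U$ be a cone. Following [AP], we work with $U^{1/\beta}$. Put
$$w=\beta U^{1/\beta},\qquad a=\beta\gamma=2\beta-2,\qquad \Omega=\{w>0\},\qquad q=1-|\nabla w|^2.$$
The function $w$ is $1$-homogeneous, smooth in $\Omega$, and Lipschitz in $\mathbb R^d$ by (C1). Up to a constant factor, the energy becomes
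$$J(w)=\int_{\{w>0\}}w^a\big(|\nabla w|^2+1\big).$$
In $\Omega$, the equation $2\Delta U=\gamma U^{\gamma-1}$ and its derivative in a direction $e$ become
$$2w\Delta w=aq,\tag{1}$$
$$\operatorname{div}(w^a\nabla w_e)=-\tfrac a2\,w^{a-2}q\,w_e,\tag{2}$$
where $w_e=\partial_ew$. If $\psi$ is a compactly supported Lipschitz function with $0\le\psi\le Cw$, then
$$-2\int\nabla\psi\cdot\nabla w=a\int_\Omega\frac{q\psi}{w}.\tag{3}$$
Indeed, (1) gives this for $(\psi-\delta)^+$, which has compact support in $\Omega$, and we let $\delta\to0$.

We first recall a Modica-type gradient bound, with its standard proof (compare [FR, Section 4]).

**Lemma 4.** *We have $0\le q\le1$ in $\Omega$.*

*Proof.* Suppose $M=\sup_\Omega|\nabla w|>1$. By homogeneity there are points $x_k$ with $w(x_k)=1$ and $|\nabla w(x_k)|\to M$. A subsequence of $w(x_k+\cdot)$ converges to some $v$, locally uniformly in $\mathbb R^d$ and locally smoothly in $\{v>0\}$. Then $v(0)=1$ and $|\nabla v|\le M=v_e(0)$ for some unit vector $e$.

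Since $v_e$ has a maximum at $0$, equation (2) gives
$$0\ge\Delta v_e(0)=\tfrac a2(M^2-1)M.$$
This is impossible if $a>0$.

If $a=0$, the strong maximum principle gives $\nabla v\equiv Me$ on the component $H$ of $\{v>0\}$ containing $0$. So $v\chi_H=(1+Mx\cdot e)^+$. Now $v$ is a minimizer by (C2), and so is $v\chi_H$. Indeed, a competitor $g$ for $v\chi_H$ gives the competitor $\max(g,v-v\chi_H)$ for $v$, of energy at most $E(g)+E(v)-E(v\chi_H)$. But $(1+Mx\cdot e)^+$ is stationary under domain variations only if $M=1$. ∎

The next estimate is our substitute for the free boundary condition $q=0$. The competitor is familiar from proofs that the free boundary has finite perimeter [V].

**Lemma 5.** *For every $R$ there is $C$ such that, for all $\varepsilon>0$,*
$$\int_{B_R\cap\{0<w\le\varepsilon\}}w^aq\le C\varepsilon^2.$$

*Proof.* Take $0\le\phi\in C_c^\infty(\mathbb R^d)$ with $\phi=1$ on $B_R$, and put
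$$v=(w-\varepsilon\phi)^+,\qquad \psi=\frac{w^{a+1}-v^{a+1}}{a+1}.$$
We have the identities
$$|\nabla v|^2+1=|\nabla(v-w)|^2+2\nabla v\cdot\nabla w+q,\qquad |\nabla w|^2+1=2|\nabla w|^2+q.$$
On a ball containing $\operatorname{supp}\phi$, minimality and then (3) give
$$
\begin{aligned}
0\le J(v)-J(w)
&=\varepsilon^2\int_{\{v>0\}}v^a|\nabla\phi|^2-2\int\nabla\psi\cdot\nabla w-\int_\Omega q\,\big(w^a-v^a\chi_{\{v>0\}}\big)\\
&=\varepsilon^2\int_{\{v>0\}}v^a|\nabla\phi|^2-\int_\Omega q\,\Big[w^a-v^a\chi_{\{v>0\}}-\frac{a\psi}w\Big].
\end{aligned}
$$
Where $v>0$, the bracket equals $a\int_v^w s^{a-1}(1-s/w)\,ds\ge0$. Where $v=0$, it equals $w^a/(a+1)$. Since $q\ge0$, we conclude that
$$\int_{\{0<w\le\varepsilon\phi\}}w^aq\le(a+1)\,\varepsilon^2\int w^a|\nabla\phi|^2.\qquad∎$$

We now come to the main step. It uses the equation for the angle of the gradient, an idea from work on De Giorgi's conjecture ([Fa]; see also [BCN]). Here homogeneity removes the error at infinity, and Lemma 5 removes the error at the free boundary.

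**Lemma 6.** *A cone that is monotone in some direction is either invariant in that direction or flat.*

*Proof.* Write $w_i=\partial_iw$. We may assume that $w_1\ge0$ and $w_1\not\equiv0$ in $\Omega$. By (2) and Lemma 4, $\operatorname{div}(w^a\nabla w_1)\le0$. So $w_1>0$ on some component $G$ of $\Omega$. The set $G$ is invariant under dilations.

Fix $j\neq1$. In $G$ write
$$(w_1,w_j)=\rho(\cos\theta,\sin\theta),\qquad 0<\rho\le1,\quad |\theta|<\pi/2,$$
and define the vector fields
$$X=w^a(w_1\nabla w_j-w_j\nabla w_1)=w^a\rho^2\nabla\theta,\qquad Y=w^a(w_1e_j-w_je_1).$$
Equation (2) gives $\operatorname{div}X=0$. Since $\theta$ is $0$-homogeneous, $X\cdot x=0$. Direct calculation gives
$$\operatorname{div}Y=0,\qquad Y\cdot\nabla w=0,\qquad |Y|=w^a\rho,\qquad -2X\cdot\nabla w=Y\cdot\nabla q.$$

Let $0\le\phi\in C_c^\infty(B_2)$ be radial, with $\phi=1$ on $B_1$. Then $X\cdot\nabla\phi=0$. Let $\zeta=\zeta(w)$, where $\zeta:[0,\infty)\to[0,1]$ is smooth and vanishes near $0$. The restriction of $\phi\zeta$ to $G$ has compact support in $G$, so we may integrate by parts twice:
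$$
\begin{aligned}
I:=\int_G\phi^2\zeta^2w^a\rho^2|\nabla\theta|^2
&=\int_G\phi^2\zeta^2\,X\cdot\nabla\theta
=-2\int_G\theta\phi^2\zeta\zeta'\,X\cdot\nabla w\\
&=\int_G\theta\phi^2\zeta\zeta'\,Y\cdot\nabla q
=-\int_G q\,\zeta\zeta'\,Y\cdot\nabla(\theta\phi^2).
\end{aligned}
$$
The last integrand is at most $w^a\,q|\zeta'|\phi\,\big(\phi\zeta\rho|\nabla\theta|+\pi|\nabla\phi|\big)$ in absolute value. By Cauchy–Schwarz and $q^2\le q$,
$$I\le D^{1/2}\big(I^{1/2}+C\big),\qquad D:=\int_{\Omega\cap B_2}w^aq\,\zeta'(w)^2,\tag{4}$$
with $C$ independent of $\zeta$.

Now choose a logarithmic cutoff. Fix a smooth nondecreasing $\sigma$ with $\sigma=0$ on $[0,1]$ and $\sigma=1$ on $[2,\infty)$, and take
$$\zeta(s)=\frac1N\sum_{k=1}^N\sigma(2^ks).$$
The derivatives of the summands vanish outside the disjoint intervals $(2^{-k},2^{1-k})$. So Lemma 5 gives
$$D\le \frac C{N^2}\sum_{k=1}^N4^k\cdot4^{-k}=\frac CN.$$
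By (4), $I\to0$ as $N\to\infty$. Since $\zeta(s)\to1$ for every $s>0$, Fatou's lemma gives $\nabla\theta=0$ in $G\cap B_1$, and hence in $G$.

This holds for every $j$. Thus $\nabla w=\lambda\nu$ in $G$, for a positive function $\lambda$ and a fixed unit vector $\nu$ with $\nu\cdot e_1>0$. Euler's identity gives $w=\lambda\,x\cdot\nu$, and differentiating this shows that $\lambda$ is constant. Since $w=0$ on $\partial G$, we get $G=\{x\cdot\nu>0\}$. Monotonicity in $e_1$ then forces $w=0$ on $\{x\cdot\nu\le0\}$. Finally $\lambda=1$, by (1) if $a>0$ and by Lemmas 4 and 5 if $a=0$. ∎

**Proposition 7.** *Let $U,V$ be cones with $W(U)=W(V)$, and suppose $U$ is not flat. If $y\in\mathbb R^d$ and $U-V(\cdot-y)$ does not change sign, then $U(\cdot+y)=U$.*

*Proof.* Assume $U\le V(\cdot-y)$; in the other case, reverse the inequalities. By homogeneity, $U\le V(\cdot-sy)$ for all $s>0$, and so $U\le V$. It suffices to show that $U=V$. Then, if $y\ne0$, the cone $U$ is monotone along $y$ and Lemma 6 applies.

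As in [FY], we express $W$ through $F$. Apply the divergence theorem to $(U-\delta)^+\nabla U$ and let $\delta\to0$ to get
$$\int_{B_1}|\nabla U|^2=\beta\int_{\partial B_1}U^2-\frac\gamma2\int_{B_1}F(U),\qquad\text{so}\qquad W(U)=\Big(1-\frac\gamma2\Big)\int_{B_1}F(U).$$
The same holds for $V$. Since $F(U)\le F(V)$, we get $F(U)=F(V)$ a.e. If $\gamma>0$, this means $U=V$.

If $\gamma=0$, it means $\{U>0\}=\{V>0\}$ up to a null set. Hence $\{0<V<\varepsilon\}\subset\{0<U<\varepsilon\}$ up to a null set. For $0\le\phi\in C_c^\infty(\mathbb R^d)$, use (3) with $\psi=\phi\min(U/\varepsilon,1)$, and then Lemma 5:
$$-\int\nabla U\cdot\nabla\phi=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<U<\varepsilon\}}\phi|\nabla U|^2=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<U<\varepsilon\}}\phi.$$
The same formula holds for $V$, so $\Delta V\le\Delta U$ in $\mathbb R^d$. Thus $V-U$ is nonnegative and superharmonic. It vanishes at $0$, so it vanishes identically. ∎

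## 4. The singular set of an ordered family

The plan of bounding the union of all the singular sets and then slicing it comes from [FRS] and [FY]; see [CMS] for minimal hypersurfaces. We obtain the bound directly from Almgren's stratification argument, in the form given in [S, §3.4].

**Proposition 8.** *Let $m=d-d^*-1\ge0$. Let $\mathcal F$ be a family of minimizers in $B_1$, any two of which are ordered, and put $\Sigma=\bigcup_{u\in\mathcal F}\operatorname{Sing}(u)$. Then $\dim_{\mathcal H}\Sigma\le m$. If $m=0$, then $\Sigma$ is countable.*

*Proof.* **Step 1: decomposition.** For each $x\in\Sigma$ choose $u\in\mathcal F$ that is singular at $x$, and write $u^x_r=u_{x,r}$. Let $\Phi(v)$ be the distance in $C(\overline B_1)$ from $v$ to the compact set consisting of $0$ and the flat cones. Every blow-up at $x$ is a nonflat cone, so $\liminf_{r\to0}\Phi(u_r^x)>0$. It therefore suffices to prove the proposition for
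$$\Sigma_\eta=\Big\{x\in\Sigma:\liminf_{r\to0}\Phi(u^x_r)>\eta\Big\},$$
with $\eta>0$ fixed.

Call $A\subset\Sigma_\eta$ *$\delta$-pinched at scale $r_0$* if there is $\omega\in\mathbb R$ such that
$$B_{r_0}(x)\subset B_1,\qquad \Phi(u_r^x)\ge\eta,\qquad |W(u^x_r)-\omega|\le\delta\qquad\text{for all }x\in A,\ 0<r<r_0.$$
Taking $\omega$ and $r_0$ rational shows that, for every $\delta>0$, the set $\Sigma_\eta$ is a countable union of $\delta$-pinched sets.

**Step 2: pinched sets lie near planes.** We claim that for every $\varepsilon>0$ there is $\delta>0$ with the following property. *If $A$ is $\delta$-pinched at scale $r_0$, $x\in A$ and $r<\delta r_0$, then $A\cap\overline B_r(x)$ lies within distance $\varepsilon r$ of an $m$-plane through $x$.*

Otherwise there are counterexamples $A_k,\omega_k,x_k,r_k$ with $\delta=1/k$. The functions $u^{x_k}_{r_k}$ are minimizers in $B_k$. By (C1) and (C2), a subsequence converges to a minimizer $U$ with $U(0)=0$, $\Phi(U)\ge\eta$, and $W(U_{0,r})=\lim\omega_k$ for every $r>0$. By (C3), $U$ is a nonflat cone.

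By homogeneity, $L=\{y:U(\cdot+y)=U\}$ is a linear subspace. We have $\dim L\le m$. If not, $U$ is independent of $m+1=d-d^*$ variables. Its cross-section in $\mathbb R^{d^*}$ is then a minimizer: an improvement of it, cut off between radii $T$ and $T+1$ in the other variables, would save energy $cT^{m+1}$ at a cost $O(T^m)$. The cross-section would be a nonflat cone in $\mathbb R^{d^*}$, which is impossible.

Since the claim fails for $A_k$, there are points $x_k'=x_k+r_ky_k\in A_k$ with $|y_k|\le1$ and $\operatorname{dist}(y_k,L)\ge\varepsilon$. Along a subsequence, $y_k\to y\notin L$. As above, along a further subsequence $u_{r_k}^{x_k'}$ converges to a cone $V$ with $W(V)=\lim\omega_k=W(U)$.

The functions $u^{x_k}_{r_k}$ and $u^{x_k'}_{r_k}(\cdot-y_k)$ are the same rescaling of two members of $\mathcal F$, so they are ordered. Hence $U$ and $V(\cdot-y)$ are ordered. Proposition 7 gives $y\in L$, a contradiction.

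**Step 3: covering.** Suppose $m=0$, and take $\varepsilon=1/2$. By Step 2 with $r=|x-x'|$, distinct points $x,x'$ of a $\delta$-pinched set are at least $\delta r_0$ apart. So each such set is finite, and $\Sigma_\eta$ is countable.

For general $m$, Step 2 shows that any subset of a $\delta$-pinched set $A$ with diameter at most $r<\delta r_0$ splits into at most $C_d\varepsilon^{-m}$ sets of diameter at most $\varepsilon r$. Given $p>m$, choose $\varepsilon<1$ with $C_d\varepsilon^{p-m}\le1/2$, and take the corresponding $\delta$. Cut $A$ into finitely many small pieces and apply the splitting $j$ times. The resulting cover satisfies $\sum(\operatorname{diam})^p\le C2^{-j}$. Hence $\mathcal H^p(A)=0$, and so $\mathcal H^p(\Sigma_\eta)=0$. ∎

**Proof of Theorem B.** By Lemma 3, the family $\{u_t\}$ is ordered and its free boundaries are pairwise disjoint. So Proposition 8 applies to $\Sigma=\bigcup_t\operatorname{Sing}(u_t)$, and there is a function $\tau:\Sigma\to(-1,1)$ with $\tau^{-1}(t)=\operatorname{Sing}(u_t)$.

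If $d=d^*+1$, then $\Sigma$ is countable. Hence $\tau(\Sigma)$ is countable, which is part 1.

Now let $m=d-d^*-1\ge1$. By Lemma 3, $\tau$ is Lipschitz on each of the sets
$$\Sigma^k=\{x\in\Sigma:\ |x|\le1-1/k,\ |\tau(x)|\le1-1/k\},$$
whose union is $\Sigma$. For $p>m$, Eilenberg's coarea inequality [Fe, 2.10.25] gives
$$\int^*\mathcal H^{p-1}\big(\Sigma^k\cap\tau^{-1}(t)\big)\,dt\le C\operatorname{Lip}(\tau|_{\Sigma^k})\,\mathcal H^p(\Sigma^k)=0.$$
So $\mathcal H^{p-1}(\operatorname{Sing}(u_t))=0$ for almost every $t$. Letting $p\downarrow m$ along a sequence gives
$$\dim_{\mathcal H}\operatorname{Sing}(u_t)\le m-1=d-d^*-2$$
for almost every $t$. ∎
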